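\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\lieg}[1]{\mathrm{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nice parabolic subalgebras]{A short proof of the classification
of nice parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We give a short proof of the Baur--Wallach classification of the nice
parabolic subalgebras of all simple Lie algebras over $\CC$. The
classical cases follow from the Clebsch--Gordan formula. In the
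exceptional cases we move the difference between the grading element and
a Dynkin grading element into the dominant chamber. A dimension bound
then leaves a few cases, which are settled by hand.

\section*{Introduction}
A parabolic subalgebra $\p$ of a complex simple Lie algebra $\g$
determines a grading $\g=\sum_j\g_j$ for which $\p=\sum_{j\ge0}\g_j$ and
the nilradical $\liea n=\sum_{j>0}\g_j$ is generated by $\g_1$. One calls
$\p$ \emph{nice} if $[\p,x]=\liea n$ for some $x\in\g_1$. The condition
comes from Lynch's work on generalized Whittaker modules \cite{l}. The
basic examples are graded by $h/2$, where $\{x,h,y\}$ is an even
$\liea{sl}_2$-triple. They are said to be given by an even TDS (three
dimensional simple subalgebra).

Baur and Wallach \cite{bw} classified the nice parabolic subalgebras. In
the classical types they find the ranks of all powers of a generic
element of $\g_1$, then its Jordan form and the dimension of its
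centralizer, and they go through the possible block shapes by induction.
In type $\lieg E$ they combine several sieves with a computer calculation
for thirty remaining cases. They also report a verification by hand,
which is not written out. The classification is also contained in the
classification of good gradings by Elashvili and Kac \cite{ek}, which
Brundan and Goodwin \cite{bg} recast in terms of polytopes. These two
papers work one nilpotent orbit at a time, starting from the structure of
the centralizer.

Our starting point is known. One writes twice the grading element as
$h+Z$, with $Z$ commuting with a triple $\{x,h,y\}$, and niceness becomes
a bound for $Z$ on each irreducible $\liea{sl}_2$-summand of $\g$. This
criterion is in Frappat, Ragoucy and Sorba \cite[\S2.2]{frs} (see also
\cite{drs}), and it underlies \cite{ek} and \cite{bg}. The use of the
Clebsch--Gordan formula on the natural module is also in \cite{frs}, and
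the nested intervals that appear below are essentially the rows of the
pyramids of \cite{ek}.

The simplification has two sources. For the orthogonal and symplectic
algebras we pass directly from intervals to block lengths, in one
argument for the types $\lieg B$, $\lieg C$ and $\lieg D$. For the
exceptional algebras we reverse the usual order and look for $Z$ before
we look for $x$. If $Z$ is dominant, the criterion forces it to vanish on
the whole arm of the Dynkin diagram that leads to the extending node. At
each remaining node but one, the triple lies in a classical Levi
subalgebra, and very few partitions are possible there. We have not found
this argument in the literature. It yields the existence and the
completeness of the list together.

We need no computer calculation and no information on centralizers of
nilpotent elements. Apart from standard facts on $\liea{sl}_2$ and on
root systems, we quote only Dynkin's list of even triples, as \cite{bw}
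does. It serves to write out the examples given by an even TDS, and its
ten entries for $\lieg E_6$ are used in one further step.

Section~\ref{sec:results} states the classification.
Section~\ref{sec:char} proves the criterion, Section~\ref{sec:strings}
collects the $\liea{sl}_2$-calculations, and Section~\ref{sec:proofs}
contains the proofs of the theorems.

\section{Statement of the results}\label{sec:results}
Fix a Cartan subalgebra $\liea h$ of $\g$ and simple roots
$\alpha_1,\dots,\alpha_n$, numbered as in \cite{bou}. A standard
parabolic subalgebra $\p$ is described by a word $u_1\dots u_n$ in the
letters $0$ and $1$. If $H\in\liea h$ satisfies $\alpha_i(H)=u_i$, then
$\g_j$ is the $j$-eigenspace of $\ad H$.

\subsection{Results in the classical cases}
Let $V$ be the natural module. The eigenvalues of $H$ on $V$ form a
progression with step $1$. Their multiplicities, taken in order, are the
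\emph{block lengths} of the standard Levi factor. In types $\lieg B$,
$\lieg C$, $\lieg D$ this sequence is palindromic. In type $\lieg D$ a
central pair $1,1$ never occurs, since it is counted as one block of
length $2$. This is the convention of \cite{bw}.

A sequence is \emph{unimodal} if it first increases weakly and then
decreases weakly. We say that it has a \emph{dip} if it is of the form
\[
a_1\le\dots\le a_{r-1}<a_r>b=\dots=b<a_r>a_{r-1}\ge\dots\ge a_1,
\qquad b=a_r-1,
\]
with $r\ge1$ and at least one central term $b$. We also need the
following parity condition.
\begin{itemize}
\item[(P)] Every odd number that occurs in the sequence occurs exactly
twice.
\end{itemize}

\begin{thm}\label{th:A}
In type $\lieg A_n$, the nice parabolic subalgebras are those with a
unimodal sequence of block lengths.
\end{thm}

\begin{thm}\label{th:BCD}
In the other classical types, $\p$ is nice if and only if its sequence of
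block lengths is as follows.
\begin{itemize}
\item[$\lieg B_n$:] It is unimodal or has a dip.
\item[$\lieg C_n$:] It is unimodal. If the number of blocks is odd, it
also satisfies {\rm(P)}.
\item[$\lieg D_n$:] It is unimodal or has a dip with $a_r$ odd. If the
number of blocks is even, it also satisfies {\rm(P)}.
\end{itemize}
\end{thm}

\subsection{Results in the exceptional cases}
Throughout, the zero triple counts as an $\liea{sl}_2$-triple. A triple
$\{x,h,y\}$ is \emph{even} if all eigenvalues of $\ad h$ are even. By
Dynkin \cite{dy} (see \cite[\S8.4]{cm}), the dominant elements $h/2$
coming from even triples are exactly those whose words are listed in
Table~\ref{tab:even}.

\begin{table}[ht]
\caption{The words given by an even TDS.}\label{tab:even}
\small
\begin{tabular}{c|l}
$\lieg G_2$ & 00, 01, 11\\ \hline
$\lieg F_4$ & 0000, 1000, 0001, 0100, 1100, 0101, 1101, 1111\\ \hline
$\lieg E_6$ & 000000, 010000, 100001, 000100, 110001,\\
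 & 010100, 100101, 110101, 111011, 111111\\ \hline
$\lieg E_7$ & 0000000, 0000001, 0000010, 0000100, 0001000, 0001001,\\
 & 0001010, 0010000, 0010010, 0100000, 1000000, 1000001,\\
 & 1000010, 1000011, 1000100, 1001001, 1001010, 1001011,\\
 & 1010000, 1010010, 1011010, 1110101, 1110111, 1111111\\ \hline
$\lieg E_8$ & 00000000, 00000001, 00000010, 00000011, 00000100, 00001000,\\
 & 00001001, 00010001, 00010010, 00010011, 01000000, 01000001,\\
 & 10000000, 10000001, 10000010, 10000011, 10000100, 10000101,\\
 & 10000111, 10001001, 10010010, 10010011, 10010101, 10010111,\\
 & 11101011, 11101111, 11111111
\end{tabular}
\end{table}

\begin{thm}\label{th:exc}
A standard parabolic subalgebra of an exceptional simple Lie algebra is
nice if and only if it is given by an even TDS or its word is one of the
following.
\begin{itemize}
\item[$\lieg E_6$:] $011011$, $100111$, $011001$, $100010$, $110000$,
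$101000$, $000010$, $100000$, $000101$, $100011$, and their images under
the diagram automorphism $u_1\leftrightarrow u_6$,
$u_3\leftrightarrow u_5$.
\item[$\lieg E_7$:] $0000101$, $1100001$, $0010001$, $1100101$,
$0110011$.
\item[$\lieg E_8$:] $00100010$.
\end{itemize}
\end{thm}

\begin{re}
The totals for $\lieg G_2,\lieg F_4,\lieg E_6,\lieg E_7,\lieg E_8$ are
$3,8,30,29,28$. These are the lists of \cite[\S1.2]{bw}, up to three
slips in the version dated October 5, 2004. Its $\lieg G_2$ column puts
the long root first. Its $\lieg F_4$ column has $1001$, which is shown in
\cite[\S4.4]{bw} not to be nice, in place of $1000$. Its $\lieg E_8$
column has $29$ rows, one of which is empty.
\end{re}

\section{A characterization of niceness}\label{sec:char}
The results of this section are those of \cite[\S2.2]{frs}; compare
\cite[Lemma 1.1 and Theorem 2.1]{ek}. We include the short proofs.

A \emph{splitting} of $H$ is an $\liea{sl}_2$-triple $\{x,h,y\}$ whose
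span $\s$ commutes with
\[
Z=2H-h .
\]
Equivalently, $x\in\g_1$, $h\in\g_0$ and $y\in\g_{-1}$.

\begin{lm}\label{lm:split}
Every $x\in\g_1$ is the first member of a splitting.
\end{lm}
\begin{proof}
By the Jacobson--Morozov theorem there is a triple $\{x,h',y'\}$. The
component $h$ of $h'$ in $\g_0$ satisfies $[h,x]=2x$ and $h\in[x,\g]$. By
Morozov's lemma \cite[Ch.~III, \S11]{j}, these two properties imply that
there is a triple $\{x,h,y''\}$. Let $y$ be the component of $y''$ in
$\g_{-1}$.
\end{proof}

Fix a splitting. Since $H$ and $h$ are commuting semisimple elements, $Z$
is semisimple. So every finite dimensional $\g$-module is a direct sum of
irreducible $\s$-modules on each of which $Z$ is a scalar. We call these
summands \emph{strings}. On a string of dimension $d$ where $Z=k$, the
eigenvalues of $H$ form the interval
\begin{equation}\label{eq:ends}
[a,b]=\{a,a+1,\dots,b\},\qquad a=\frac{k-d+1}2,\quad b=\frac{k+d-1}2 .
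\end{equation}
The element $x$ maps each eigenline onto the next and kills the last. We
denote a string by its interval. The dual of $I$ is $-I$.

\begin{thm}\label{th:crit}
For a splitting $\{x,h,y\}$ the following are equivalent.
\begin{enumerate}
\item $[\p,x]=\liea n$.
\item Every string of $\g$ contains $0$.
\item For every $k\ge0$, each irreducible $\s$-summand of the
$k$-eigenspace of $\ad Z$ has dimension in $\{k+1,k+3,k+5,\dots\}$.
\end{enumerate}
Thus $\p$ is nice if and only if $H$ has a splitting with these
properties.
\end{thm}
\begin{proof}
Since $\ad x$ raises degrees by one, $[\p,x]=[\g,x]\cap\liea n$. In each
string, the image of $\ad x$ is spanned by all eigenlines but the first.
So (1) says that no string of $\g$ begins at a positive integer. As $\g$
is self-dual, this holds if and only if no string ends at a negative
integer. Hence (1) and (2) are equivalent. The equivalence of (2) and (3)
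follows from \eqref{eq:ends} and self-duality. The last assertion follows
from Lemma~\ref{lm:split}.
\end{proof}

In particular, a parabolic subalgebra given by an even TDS is nice. This
is the case $Z=0$.

\section{The determination of strings}\label{sec:strings}
Call a module \emph{good} if all its strings contain $0$. Call two
intervals \emph{nested} if one contains the other.

\begin{lm}\label{lm:CG}
Let $I=[a,b]$ and $J=[c,d]$ be strings.
\begin{enumerate}
\item If $a+c\in\ZZ$, then $I\otimes J$ is good if and only if $I$ and
$-J$ are nested.
\item If $2b\in\ZZ$, then $S^2I$ is good if and only if $a+b=0$, or
$a+b=\pm1$ and $b\in\ZZ$.
\item If $2b\in\ZZ$, then $\Lambda^2I$ is good if and only if $a+b=0$, or
$a+b=\pm1$ and $b\notin\ZZ$, or $a=b$.
\end{enumerate}
\end{lm}
\begin{proof}
The Clebsch--Gordan formula reads
\[
I\otimes J=\bigoplus_{k=0}^{\min(b-a,\,d-c)}[a+c+k,\;b+d-k].
\]
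These intervals decrease, and the smallest has the end points $a+d$ and
$b+c$. It contains $0$ if and only if $(a+d)(b+c)\le0$. This is (1).

For $J=I$, the terms with $k$ even make up $S^2I$ and those with $k$ odd
make up $\Lambda^2I$. The square that contains the last term, $k=b-a$,
has smallest string $\{a+b\}$. The other square has smallest string
$[a+b-1,a+b+1]$, unless $a=b$, when it is $\Lambda^2I=0$. Finally, if
$a+b=\pm1$, then $b-a$ is odd exactly when $b\in\ZZ$.
\end{proof}

For the exceptional cases we write $(d_1,\dots,d_r)$ for the
$\liea{sl}_2$-module whose irreducible summands have dimensions
$d_1,\dots,d_r$, and we call the $d_i$ its \emph{parts}. Exponents denote
repetition. The module $(d)$ is orthogonal for $d$ odd and symplectic for
$d$ even. Hence even parts of an orthogonal module have even
multiplicity. We record two more standard facts.

\begin{lm}\label{lm:spin}
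\begin{enumerate}
\item $\Lambda^3(7)$ has a part $1$.
\item If an orthogonal module has odd parts $d_1,\dots,d_r$, then its
spin module (or either half-spin module) is a multiple of
$\sigma_{d_1}\otimes\dots\otimes\sigma_{d_r}$, where $\sigma_d$ is the
spin module of $(d)$. We have
\[
\sigma_1=(1),\ \ \sigma_3=(2),\ \ \sigma_5=(4),\ \ \sigma_7=(7,1),\ \
\sigma_9=(11,5),\ \ \sigma_{11}=(16,10,6).
\]
\end{enumerate}
\end{lm}
\begin{proof}
Five of the three-element subsets of $\{-3,\dots,3\}$ have sum $0$, and
four have sum $1$. This gives (1). For (2), restrict to
$\liea{so}_{d_1}\times\dots\times\liea{so}_{d_r}$. All weights have
coordinates $\pm\frac12$, so the restriction is a multiple of the tensor
product of the spin modules. The eigenvalues of $h$ on $\sigma_{2m+1}$
are the sums $\pm1\pm2\pm\dots\pm m$, from which one reads off the list.
\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}
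In the classical cases let $V_t$ be the $t$-eigenspace of $H$ on $V$, and
put $m_t=\dim V_t$. For any splitting, $m_t$ is the number of strings of
$V$ that contain $t$. Put
\[
L_k=\{t\mid m_t\ge k\},\qquad k\ge1 .
\]
Then $L_1\supset L_2\supset\cdots$, and $t$ lies in exactly $m_t$ of
these sets. If $(m_t)$ is unimodal, they are intervals.

\subsection{The case of $\lieg A_n$}
We have $\g\oplus\CC=V\otimes V^*$. By Lemma~\ref{lm:CG}(1), $\g$ is good
if and only if the strings of $V$ are pairwise nested. If they are, then
$(m_t)$ is unimodal. Conversely, if $(m_t)$ is unimodal, we write the
graded space $V$ as a direct sum of strings $L_k$. This defines a
splitting with nested strings. Theorem~\ref{th:A} now follows from
Theorem~\ref{th:crit}.\qed

\subsection{The cases of $\lieg B_n$, $\lieg C_n$ and $\lieg D_n$}
Here $\g=Q(V)$, with $Q=\Lambda^2$ if $\g$ is orthogonal and $Q=S^2$ if
$\g$ is symplectic. The invariant form $\langle\ ,\ \rangle$ pairs $V_t$
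with $V_{-t}$. The indices $t$ lie in $\ZZ$ if the number of blocks is
odd, and in $\ZZ+\frac12$ if it is even.

We speak of the \emph{skew case} if $\g$ is orthogonal with an even
number of blocks, or symplectic with an odd number of blocks. In this
case, for $x\in\g_1$ and $t\ge0$, the form $\langle v,x^{2t}w\rangle$ on
$V_{-t}$ is skew-symmetric. Its rank is the number of strings of $V$ that
contain both $t$ and $-t$, so this number is even.

Call a palindromic sequence \emph{plain} if it is unimodal and, in the
skew case, satisfies (P).

\begin{prop}\label{prop:BCD}
The subalgebra $\p$ is nice if and only if one of the following holds.
\begin{enumerate}
\item The sequence $(m_t)$ is plain.
\item $\g$ is orthogonal and, for some index $i\ge1$, lowering $m_i$ and
$m_{-i}$ by one gives a plain sequence that is constant on $[-i,i]$.
\end{enumerate}
\end{prop}

This is a restatement of Theorem~\ref{th:BCD}. Indeed, the sequences with
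a dip are exactly those that become unimodal and constant on $[-i,i]$
after such a lowering, and the constant value is $b$. In type $\lieg D$
with an odd number of blocks, $b=m_0$ is automatically even. With an even
number of blocks, $b$ occurs at least four times in the lowered sequence.
That sequence therefore satisfies (P) if and only if $b$ is even and the
original sequence satisfies (P).

\begin{proof}
Take a splitting, and let $I_1,I_2,\dots$ be the strings of $V$. Since
$V$ is self-dual, this list is stable under $I\mapsto-I$. We have
\[
\g=\bigoplus_pQ(I_p)\oplus\bigoplus_{p<q}I_p\otimes I_q .
\]
By Lemma~\ref{lm:CG}, $\g$ is good if and only if the following two
conditions hold.
\begin{itemize}
\item[(a)] $I_p$ and $-I_q$ are nested whenever $p\ne q$.
\item[(b)] Each $I_p$ is of one of three kinds:
\begin{itemize}
\item \emph{centered}, that is, $[-j,j]$;
\item \emph{shifted}, that is, $\pm[1-j,j]$ with $j>0$, in the skew case
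only;
\item \emph{isolated}, that is, $\pm\{i\}$ with $i\ge1$, for orthogonal
$\g$ only.
\end{itemize}
\end{itemize}

\emph{Necessity.} Assume (a) and (b). If there is an isolated string,
there is a pair $\{i\},\{-i\}$. By (a), every other string contains $i$
and $-i$, hence all of $[-i,i]$. So there is at most one such pair. Let
$m'_t$ be the number of non-isolated strings that contain $t$. If the
pair is present, $m'_t$ is constant on $[-i,i]$. It remains to show that
$(m'_t)$ is plain.

Consider $t\ge0$. The contribution of a centered string to $m'_t$
decreases weakly with $t$. So does that of a shifted pair $\pm[1-j,j]$,
which is $2$ for $t<j$, $1$ for $t=j$ and $0$ for $t>j$. Hence $(m'_t)$
is unimodal. Suppose that we are in the skew case and that $m'_t$ is odd.
An even number of strings contain both $t$ and $-t$, and none of them is
isolated. So some non-isolated string contains $t$ but not $-t$. It must
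be the shifted string $[1-t,t]$. Therefore $t>0$ and $m'_{t+1}<m'_t$.
This proves (P).

\emph{Sufficiency.} The space $V$, with its grading and its form, is
determined up to isomorphism by the $m_t$. So it is enough to assemble a
space with these dimensions, and with an $\liea{sl}_2$-invariant form of
the right symmetry, from strings that satisfy (a) and (b).

Let $(m_t)$ be plain. Outside the skew case, take the orthogonal sum of
the centered strings $L_k$. Their dimensions are odd if $\g$ is
orthogonal and even if $\g$ is symplectic, so they carry forms of the
right symmetry.

In the skew case, consider each nonempty $L_{2k-1}=[-j,j]$. By (P), the
set $L_{2k}$ is either $L_{2k-1}$ itself or $L_{2k-1}$ with its two end
points removed. Put $J_k=[-j,j]$ in the first case and $J_k=[1-j,j]$ in
the second. Then $J_k$ and $-J_k$ have union $L_{2k-1}$ and intersection
$L_{2k}$. Take the orthogonal sum of the spaces $J_k\oplus J_k^*$, each
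with the hyperbolic form of the required symmetry. The dimensions are
right and (b) holds. So does (a), because
$\pm J_k\supset L_{2k}\supset\pm J_l$ for $k<l$.

In case (2), apply this construction to the lowered sequence. Its maximum
is attained on all of $[-i,i]$, and in the skew case this maximum is even
by (P). Hence every string obtained contains $[-i,i]$. Adding a
hyperbolic plane made of the strings $\{i\}$ and $\{-i\}$ therefore
preserves (a) and (b).
\end{proof}

\subsection{The exceptional cases}
By Theorem~\ref{th:crit}, we have to find, up to conjugacy, the pairs
$(\s,Z)$ in which $Z\ne0$ is semisimple, has integral eigenvalues on
$\g$, commutes with $\s$, and satisfies
\begin{equation}\tag{$*$}
\text{for each $k\ge0$, all parts of $\g$ on which $Z=k$ lie in }
\{k+1,k+3,\dots\}.
\end{equation}
For each such pair we then compute the dominant conjugate of
$H=(h+Z)/2$.

We no longer require $H$ to be dominant. Instead we conjugate so that
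$h,Z\in\liea h$, that $Z$ is dominant, and that $h$ is dominant for the
centralizer $\liea l$ of $Z$. Write
\[
Z=\sum_ic_i\omega_i,\qquad c_i=\alpha_i(Z)\in\ZZ_{\ge0},
\]
where the $\omega_i$ are the fundamental coweights. Then
$\s\subset[\liea l,\liea l]$. For $k=0$, condition $(*)$ says that the
triple is even in $\liea l$. For a classical factor of $\liea l$, this
means that all parts of its natural module have the same parity.

Let $c_i>0$. For $j\ge1$, \emph{level $j$} at the node $i$ is the sum of
the root spaces for the roots in which $\alpha_i$ has coefficient $j$. It
is stable under $\s$ and $Z$, and the eigenvalues of $Z$ on it are at
least $j$. So $(*)$ gives
\begin{equation}\tag{$**$}
\text{if $c_i>0$, then all parts of level $j$ at the node $i$ are greater
than $j$.}
\end{equation}

\begin{lm}\label{lm:arm}
We have $c_i=0$ at each of the following nodes:
\[
\lieg G_2:\ 2,1;\qquad \lieg F_4:\ 1,2,3;\qquad \lieg E_6:\ 2,4;\qquad
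\lieg E_7:\ 1,3,4;\qquad \lieg E_8:\ 8,7,6,5,4.
\]
\end{lm}
\begin{proof}
Let $\beta_1,\beta_2,\dots$ be these simple roots, in the order given.
They form a path that starts next to the extending node. The coefficient
of $\beta_r$ in the highest root $\theta$ is $r+1$, and the only roots
with this coefficient are $\theta-\beta_1-\dots-\beta_q$ for $0\le q<r$.
So level $r+1$ at $\beta_r$ has dimension $r$, which is too small for
$(**)$.
\end{proof}

This disposes of $\lieg G_2$. Below are the levels at all remaining
nodes, up to the symmetry of $\lieg E_6$. They are given as modules for
the subalgebra obtained by deleting the node, and can be read off from
the plates of \cite{bou}. We ignore duals, since $\s$-modules are
self-dual, and we write $S$ for a spin or half-spin module.
\[
\begin{array}{ccc|llll}
\g&\text{node}&\text{type}&\text{level }1&\text{level }2&
\text{level }3&\text{level }4\\ \hline
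\lieg F_4&4&\lieg B_3&S&\CC^7\\
\lieg E_8&1&\lieg D_7&S&\CC^{14}\\
&2&\lieg A_7&\Lambda^3\CC^8&\Lambda^2\CC^8&\CC^8\\
&3&\lieg A_6\lieg A_1&\Lambda^2\CC^7\otimes\CC^2&\Lambda^3\CC^7&
\CC^7\otimes\CC^2&\CC^7\\
\lieg E_7&2&\lieg A_6&\Lambda^3\CC^7&\CC^7\\
&5&\lieg A_4\lieg A_2&\Lambda^2\CC^5\otimes\CC^3&
\CC^5\otimes\Lambda^2\CC^3&\CC^5\\
&6&\lieg D_5\lieg A_1&S\otimes\CC^2&\CC^{10}\\
&7&\lieg E_6&\CC^{27}\\
\lieg E_6&5&\lieg A_4\lieg A_1&\Lambda^2\CC^5\otimes\CC^2&\CC^5\\
&6&\lieg D_5&S
\end{array}
\]
In each case we first apply $(**)$ to the top level. We use
Lemma~\ref{lm:spin} without further mention.

\subsubsection*{Type $\lieg F_4$}
If $c_4>0$, the orthogonal module $\CC^7$ has all parts greater than $2$,
so it is $(7)$. Then $S=(7,1)$, contrary to $(**)$.

\subsubsection*{Type $\lieg E_8$}
If $c_2>0$, then $\CC^8$ is $(8)$ or $(4,4)$, and $\Lambda^2\CC^8$ has a
part $1$. If $c_3>0$, then $\CC^7=(7)$, and $\Lambda^3\CC^7$ has a part
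$1$. Both contradict $(**)$.

So $Z=c_1\omega_1$. By $(*)$, the parts of $\CC^{14}$ are odd and greater
than $2c_1$. This leaves $(11,3)$, $(5,3^3)$, $(7,7)$ and $(9,5)$. In the
first two cases the part $3$ forces $c_1=1$, while the parts of $S$ are
odd, contrary to $(*)$. In the third case $S$ has a part $1$. In the
fourth,
\[
S=(11,5)\otimes(4)=(14,12,10,8,8,6,4,2),
\]
and $(*)$ holds exactly for $c_1=1$.

\subsubsection*{Type $\lieg E_7$}
If $c_2>0$, then $\CC^7$ is $(7)$ or $(4,3)$, and in both cases
$\Lambda^3\CC^7$ has a part $1$. So $c_2=0$, and
$\theta(Z)=3c_5+2c_6+c_7$. There are three cases.

(i) $c_5>0$. The top level is $\CC^5=(5)$, and $Z=\theta(Z)\ge3$ on it.
By $(*)$ we get $\theta(Z)=4$, so $Z=\omega_5+\omega_7$. The root spaces
of $\alpha_7$ and $\alpha_6+\alpha_7$ span an $\liea l$-module on which
$Z=1$, so this module is $(2)$. Thus $\s$ is principal in $\liea l$,
which has type $\lieg A_4\lieg A_1$. Since $\Lambda^2(5)=(7,3)$, the
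eigenspaces of $Z$ for $k=1,2,3,4$ are
\[
(8,6,4,2,2),\qquad(7,5,3),\qquad(6,4),\qquad(5).
\]
So $(*)$ holds.

(ii) $c_5=0$ and $c_6>0$. The orthogonal module $\CC^{10}$ has all parts
greater than $2$, so it is $(7,3)$ or $(5,5)$. On it $Z=2c_6+c_7$.

If it is $(7,3)$, the part $3$ forces $Z=\omega_6$. Here $S=(8,6,2)$, so
$(*)$ holds exactly when $\CC^2=(1,1)$.

If it is $(5,5)$, then $S=(7,5,3,1)$, and $(**)$ forces $\CC^2=(2)$. So
$\alpha_7$ is a root of $\liea l$, that is, $c_7=0$. The parts of
$S\otimes(2)$ are even and one of them is $2$. So $(*)$ holds exactly for
$Z=\omega_6$.

(iii) $Z=c_7\omega_7$. The triple is even in $\lieg E_6$, so $h/2$ is
given by one of the ten $\lieg E_6$-words in Table~\ref{tab:even}. Each
of them has the symmetric form $adbcba$. Hence $h$ lies in the subalgebra
$\lieg F_4$ fixed by the diagram automorphism. The weights of $\lieg F_4$
on $\CC^{27}$ are the short roots and three zeros. So the eigenvalues of
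$h/2$ on $\CC^{27}$ are $0,0,0$, the twelve numbers
\begin{gather*}
a,\quad b,\quad a+b,\quad b+c,\quad a+b+c,\quad b+c+d,\quad a+b+c+d,
\quad a+2b+c,\\
a+2b+c+d,\quad a+2b+2c+d,\quad a+3b+2c+d,\quad 2a+3b+2c+d,
\end{gather*}
and their negatives. The number of parts equal to $1$ is the multiplicity
of the eigenvalue $0$ minus that of the eigenvalue $1$. For the ten
words, in the order listed, it is $27,9,1,3,2,6,1,2,0,1$. By $(**)$ the
word is $111011$. Then $\CC^{27}=(13,9,5)$, and $(*)$ holds exactly for
$c_7=2$ and $c_7=4$.

\subsubsection*{Type $\lieg E_6$}
Up to the diagram automorphism there are three cases.

(i) $c_5>0$. The top level is $\CC^5=(5)$. As it is irreducible, $Z$ is a
scalar on it, so $c_1=c_3=0$. Also $c_6=0$, since otherwise the root
space of $\alpha_6$ would be a part $1$ on which $Z>0$. Level $1$ is
$(7,3)\otimes\CC^2$. So $(*)$ holds exactly for $\CC^2=(2)$, $c_5=1$ and
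for $\CC^2=(1,1)$, $c_5=2$.

(ii) $Z=c_1\omega_1+c_6\omega_6$ with $c_1,c_6>0$. Here $\liea l$ has
type $\lieg D_4$. Its three irreducible modules of dimension $8$ occur in
$\g$, with $Z$ acting on them by $c_1$, $c_6$ and $c_1+c_6$. One of these
numbers is even. By $(*)$ the corresponding module has odd parts greater
than $2$, so it is $(5,3)$. By triality the other two are its half-spin
modules, and they equal $(4)\otimes(2)=(5,3)$ as well. Now $(*)$ gives
$c_1=c_6=c_1+c_6=2$, which is absurd.

(iii) $Z=c_6\omega_6$. The parts of the natural module $\CC^{10}$ of
$\liea l$ have the same parity. They are odd, because even parts come in
pairs and $4$ does not divide $10$. There are ten such partitions. For
$(7,1^3)$, $(5,5)$, $(3^2,1^4)$ and $(1^{10})$ the module $S$ has a part
$1$. For the other six, the values of $c_6$ allowed by $(*)$ are as
follows.
\[
\begin{array}{c|cccccc}
\CC^{10}&(9,1)&(7,3)&(5,3,1^2)&(5,1^5)&(3^3,1)&(3,1^7)\\
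S&(11,5)&(8,6,2)&(5^2,3^2)&(4^4)&(4^2,2^4)&(2^8)\\ \hline
c_6&2,\,4&1&2&1,\,3&1&1
\end{array}
\]

\subsubsection*{The words}
We have found sixteen pairs $(\s,Z)$, and it remains to make $H$ dominant
for each of them. The work is displayed in Table~\ref{tab:words}. Its
column $\s$ gives the natural modules of the simple factors of $\liea l$,
or the $\lieg E_6$-word of $h/2$.

We first compute $u_i=\alpha_i(H)$. If $c_i=0$, then $u_i=\alpha_i(h)/2$
is read off from the column $\s$. If $c_i>0$, then $\alpha_i$ is the
lowest weight of the irreducible $\liea l$-module generated by its root
space. Let $d$ be the largest part of this module, as found above. Since
$h$ is dominant for $\liea l$, we have $\alpha_i(h)=1-d$, and so
$u_i=(c_i+1-d)/2$.

Next we use the familiar description of the Weyl group of $\lieg E_n$ by
permutations and one Cremona move. Encode $H$ by integers
$(p_1,\dots,p_n;e)$ such that the successive differences $p_{i+1}-p_i$
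are $u_1,u_3,u_4,\dots,u_n$ and
\[
u_2=p_1+p_2+p_3-e .
\]
The reflections in $\alpha_1,\alpha_3,\dots,\alpha_n$ generate all
permutations of the $p_i$. The reflection in $\alpha_2$ subtracts $u_2$
from each of $p_1,p_2,p_3,e$. So we sort the $p_i$ in increasing order,
reflect in $\alpha_2$ if $u_2<0$, and repeat. The table shows every
sorted stage, starting with the normalization $\min p_i=0$.

\begin{table}[ht]
\caption{The solutions of $(*)$ with $Z\ne0$, up to automorphisms.}
\label{tab:words}
\footnotesize
\setlength{\arraycolsep}{3pt}
$\begin{array}{c|l|l|l|l|l}
\g&Z&\s&(u_1,\dots,u_n)&(p_1\dots p_n;e)\text{, sorted}&\text{word}\\ \hline
\lieg E_6&2\omega_6&(9,1)&(1,1,1,1,1,-4)&(001234;2)\to(112234;3)&011011\\
&4\omega_6&(9,1)&(1,1,1,1,1,-3)&(011234;2)&100111\\
&\omega_6&(7,3)&(1,1,1,0,1,-3)&(001223;2)\to(112223;3)&011001\\
&2\omega_6&(5,3,1^2)&(1,0,0,1,0,-1)&(011122;2)&100010\\
&\omega_6&(5,1^5)&(1,0,1,0,0,-1)&(011222;3)\to(122222;4)&110000\\
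&3\omega_6&(5,1^5)&(1,0,1,0,0,0)&(012222;3)&101000\\
&\omega_6&(3^3,1)&(0,0,0,1,0,-1)&(000011;0)&000010\\
&\omega_6&(3,1^7)&(1,0,0,0,0,0)&(011111;2)&100000\\
&\omega_5&(5),(2)&(1,1,1,1,-3,1)&(001123;2)\to(111223;3)&000101\\
&2\omega_5&(5),(1^2)&(1,1,1,1,-2,0)&(011123;2)&100011\\ \hline
\lieg E_7&\omega_5+\omega_7&(5),(2)&(1,1,1,1,-3,1,0)&
(0011123;2)\to(1111223;3)&0000101\\
&\omega_6&(7,3),(1^2)&(1,1,1,0,1,-3,0)&(0001223;2)\to(1222223;4)&1100001\\
&\omega_6&(5,5),(2)&(0,1,1,0,1,-3,1)&(0111223;3)\to(1122223;4)&0010001\\
&2\omega_7&111011&(1,1,1,0,1,1,-5)&(0123345;5)\to(2333445;7)&1100101\\
&4\omega_7&111011&(1,1,1,0,1,1,-4)&(0012234;2)\to(1122234;3)&0110011\\ \hline
\lieg E_8&\omega_1&(9,5)&(-6,1,1,0,1,0,1,1)&(01122346;6)&00100010\\
&&&&\quad\to(22344556;10)&\\
&&&&\quad\to(44555566;13)&
\end{array}$
\end{table}

In every row the dominant conjugate of $H$ is a word in $0$ and $1$. So
it is the grading element of a parabolic subalgebra, and this subalgebra
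is nice by Theorem~\ref{th:crit}. Conversely, a nice parabolic subalgebra
has a splitting that satisfies $(*)$. Either $Z=0$, and the subalgebra is
given by an even TDS, or its word is in the last column of
Table~\ref{tab:words}, up to the diagram automorphism of $\lieg E_6$.
That column is the list in Theorem~\ref{th:exc}.\qed

\end{document}
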